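\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sminus}{\smallsetminus}

\swapnumbers
\newtheorem{theom}{\itshape Theorem}[section]
\newtheorem{cor1}[theom]{\itshape Corollary 1}
\newtheorem{cor2}[theom]{\itshape Corollary 2}
\newtheorem{lem}[theom]{\itshape Lemma}

\begin{document}

\title{Real algebraic knots are nearly torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible real algebraic link of degree $d$ and arbitrary genus in
$\R P^3$, lifted to $S^3$, can be turned into a torus knot by
$O(d^{2-\gamma})$ saddle moves, where $\gamma>0$ is an absolute constant.
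The torus knot is determined by the writhe of any generic projection.
The solitary double points contribute at most $(d+1)^2/4$ to Viro's
encomplexed writhe. Hence the signature determines the encomplexed writhe
up to $d^2/4+o(d^2)$, which is half of its a priori bound. The constant
$1/4$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sI}

When Viro \cite{V} introduced the encomplexed writhe, he posed two
general problems. One was to relate the algebraic characteristics of a real
algebraic knot to its classical invariants. The other was to find out how
much information disappears when the knot is regarded as a smooth one.
This paper treats both problems to the leading order in the degree.

The introduction is informal. The precise statements are in Section
\ref{sStat}.

\subsection{Knots of a given degree}
A generic plane projection of a nonsingular space curve of degree $d$ has
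at most $(d-1)(d-2)/2$ double points. The real ones are either crossings
or solitary points, at which two conjugate imaginary branches meet. Both
kinds carry signs, and the sum of all the signs is the \textit{encomplexed
writhe} $\C w$. It is invariant under rigid isotopy. Its absolute value is
at most about $d^2/2$, and rational knots fill the whole range
\cite{V,Bj}.

Much is known in low degree and at the ends of this range. Rational knots
were classified by Bj\"orklund \cite{Bj} for $d\le5$ and by Mikhalkin and
Orevkov \cite{MO1} for $d=6$. Mikhalkin and Orevkov \cite{MO2,MO3} proved
that a knot with maximal $|\C w|$ lifts to a torus link of type $(d,d-2)$
in $S^3$, and extended their classification to links. D'Mello and Gaba
\cite{DG} bounded the writhe of affine knots glued from ellipses. Ekholm
\cite{E} interpreted $\C w$ as an intersection number, and Agostini and
Kummer \cite{AK} as the signature of a quadratic form. To our knowledge,
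no relation between $\C w$ and the signature or the slice genus of a general
knot of degree $d$ has been found.

\subsection{Algebraicity makes the writhe topological}
Split the encomplexed writhe into the ordinary writhe $w$ of the
projection and the contribution $s$ of the solitary points. In classical
knot theory $w$ says nothing about the knot. For algebraic knots it says
almost everything about the cobordism class: \textit{up to $o(d^2)$ saddle
moves, the lift of the knot to $S^3$ is a torus knot of type $(n,n+1)$,
with $n^2\approx2|w|$ and handedness given by the sign of $w$}.

Thus torus knots appear, in a coarse sense, at every value of the writhe,
and not only at the extreme ones. The slice genus, the $\tau$-invariant
and all Levine--Tristram signatures of an algebraic knot are fixed
multiples of $w$ or $|w|$, up to $o(d^2)$. No such statement holds for all
knots with $d^2/2$ crossings, as the $(2,N)$ torus knots show. The
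underlying fact is that the arc index of an algebraic knot is subquadratic
in $d$, although its crossing number may be quadratic.

\subsection{What topology does not see}
The solitary part behaves differently. There are unknots with
$|s|\approx d^2/4$, and we prove that $|s|$ never exceeds $(d+1)^2/4$.
So the knot type confines $\C w$ to an interval about half as long as
Viro's range. For the unknot no asymptotically shorter interval will do.

\subsection{Why an algebraic knot cannot be tightly woven}
Aronov and Sharir \cite{AS} eliminated the depth cycles among lines in
space by combining polynomial partitioning \cite{Gu} with the count of
sheets of a surface below a point. We borrow this count. Their partitioning
argument, however, needs curves of bounded degree. Two arcs of one curve of
high degree might stay in the same cell and twist around each other many
times.

To exclude this we use the imaginary part of the knot. We re-embed the
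curve by forms of degree $k$, choosing their basis so that the area of the
\textit{complex} curve is spread out. This is an approximate version of the
balanced embeddings of Zhang \cite{Z}, and it rests on ideas of Kempf and
Ness \cite{KN} and Mumford \cite{Mum}. An integration by parts in the
manner of Lelong and Chern--Levine--Nirenberg (see \cite[Ch.~III]{De})
then shows that a random nonlinear projection has few crossings between
nearby points. The other crossings can be sorted into layers.

The last step, from layers to torus knots, uses Baader's scissor
cobordisms \cite{Ba}. Its outcome resembles the theorem of Gambaudo and
Ghys \cite{GG1} relating the asymptotic signature of a vector field to its
helicity. The bound for $s$ follows Petrovskii's method \cite{P} in the
quadratic form version of Arnold \cite{Ar}.

\section{Real algebraic projective links of high degree}\label{s2}

Let $A$ be a nonsingular real algebraic curve of degree $d$ and genus $g$
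in projective $3$-space, irreducible over $\C$. Denote by $\wt A\subset S^3$
the preimage of $\R A\subset\R P^3$. All constants denoted by $C$ or implied
by $O(\cdot)$ are absolute.

Take a generic point $c\in S^3$ and project along the meridians joining $c$
to $-c$. For an oriented sublink $L\subset\wt A$, let $w(L,c)$ be the writhe
of the resulting diagram on $S^2$. If $\R A$ is oriented, its encomplexed
writhe is
$$
\C w(A)=w_c(A)+s_c(A).
$$
Here $w_c$ and $s_c$ are the sums of the local writhes \cite{V} over all
crossings and over all solitary double points of the projection from $c$ to
$\R P^2$. With the lifted orientation, $w(\wt A,c)=2w_c(A)$.

For oriented links in $S^3$, let $\delta(L,L')$ be the least number of
oriented saddle moves turning $L$ into $L'$, where isotopies and births and
deaths of split unknots are free. Let $\sigma$ be the signature, negative
for the positive trefoil. Let $g_4$ be the least genus of a smooth oriented
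surface in the $4$-ball bounded by the link. Both change by at most
$\delta(L,L')$; for $\sigma$ see \cite{Mur}.

For $a\ge1$ and $b\in\mathbb Z$, let $T(a,b)$ be the closure of the braid
$(\sigma_1\cdots\sigma_{a-1})^b$. Put $T_t=T(n,\pm(n+1))$, where
$n=\max(1,\lfloor\sqrt{|t|}\rfloor)$ and the sign is that of $t$. By
\cite{GLM} and \cite{KM},
\begin{equation}\label{eT}
\sigma(T_t)=-\frac t2+O(\sqrt{|t|}+1),\qquad
g_4(T_t)=\frac{|t|}2+O(\sqrt{|t|}+1).
\end{equation}

\subsection{The two parts of the encomplexed writhe}\label{sStat}

\begin{theom}\label{thTorus}
There is $\gamma>0$ such that, for every $A$, every generic $c$ and every
oriented sublink $L\subset\wt A$,
$$
\delta\bigl(L,T_{w(L,c)}\bigr)=O(d^{2-\gamma}).
$$
\end{theom}

\begin{theom}\label{thArc}
With the same $\gamma$, the link $\wt A$ is a split union of a trivial link
and a link of arc index $O(d^{2-\gamma})$.
\end{theom}

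\begin{theom}\label{thSol}
One always has $|s_c(A)|\le(d+1)^2/4$. For every $d\ge4$ there is a
rational knot of degree $d$ which is isotopic to a line or a circle and has
$|\C w|\ge\lfloor(d-2)^2/4\rfloor$.
\end{theom}

The first two theorems are proved in Sections \ref{sRed}--\ref{sSpread},
the third in Sections \ref{sPet} and \ref{sEx}.

\begin{cor1}\label{cor1}
For any orientation of $\R A$,
$$
\sigma(\wt A)=-w_c(A)+O(d^{2-\gamma}),\qquad
g_4(\wt A)=|w_c(A)|+O(d^{2-\gamma}).
$$
Consequently, both $|\C w(A)+\sigma(\wt A)|$ and
$\bigl||\C w(A)|-g_4(\wt A)\bigr|$ are at most $d^2/4+O(d^{2-\gamma})$.
\end{cor1}

\begin{proof}[Proof of \ref{cor1}]
Apply Theorem \ref{thTorus} to $L=\wt A$ and use \eqref{eT} with
$|t|\le d^2$. Then apply Theorem \ref{thSol}.
\end{proof}

\begin{cor2}\label{cor2}
Real algebraic knots of a fixed smooth type have
$|\C w|\le d^2/4+O(d^{2-\gamma})$ as $d\to\infty$. For unknots of degree $d$
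the maximum of $|\C w|$ is $d^2/4+O(d^{2-\gamma})$.\qed
\end{cor2}

\subsection{Book diagrams}
A tangle diagram in a disk is \textit{layered} if it consists of embedded
arcs, numbered so that at each crossing the arc with the larger number is
on top. A \textit{book diagram} is a link diagram on $S^2$ cut by a circle
into two layered tangles. Use the circle as a binding and put each arc into
its own page. This shows that a link having a book diagram with $n$ arcs
has arc index \cite{Cr} at most $n$. The diagram of a sublink in a book
diagram is again a book diagram.

\subsection{Reduction of Theorems \ref{thTorus} and \ref{thArc} to
Lemmas}\label{sRed}

\begin{lem}\label{lBook}
If an oriented link $L$ has a book diagram with $n$ arcs and writhe $w$,
then $\delta(L,T_w)=O(n\log^2(n+2))$.
\end{lem}

\begin{lem}\label{lMain}
There is $\gamma_0\in(0,1)$ with the following property. Let $A'$ be an
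image of $A$ under a real projective transformation, disjoint from $A$ in
$\C P^3$. Then $\wt A\cup\wt A'$ is a split union of a trivial link and a
link having a book diagram with $O(d^{2-\gamma_0})$ arcs.
\end{lem}

Take $\gamma=\gamma_0/2$. Theorem \ref{thArc} follows from Lemma
\ref{lMain} at once. For Theorem \ref{thTorus} we must identify the writhe
of the book diagram, and this is the purpose of $A'$.

Let $\lambda$ be a generic linear form on $\R^4$ and $M$ a generic linear
map. For small $\eta>0$ the vector field $\lambda(x)c+\eta Mx$ defines a
framing of $\wt A$. Away from the at most $2d$ zeros of $\lambda$ on $\wt A$
it is nearly parallel to the meridians, and near each zero it makes half a
turn. Shift $A$ slightly by the projective transformation generated by this
field. After a generic perturbation of the transformation we get a curve
$A'$ as in Lemma \ref{lMain}. The parallel copy $L'\subset\wt A'$ of $L$
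satisfies
$$
\lk(L,L')=w(L,c)+O(d).
$$

Let $w_1$ and $w_2$ be the writhes of $L$ and $L'$ in the diagram given by
Lemma \ref{lMain}. The writhe of $L\cup-L'$ is $w_1+w_2-2\lk(L,L')$. By
Lemma \ref{lBook}, each of the three links is within $O(d^{2-\gamma})$ of
the corresponding $T_t$.

The links $L$ and $L'$ are isotopic, and their signature is $O(d^2)$. So
\eqref{eT} gives $w_1-w_2=O(d^{2-\gamma})$. The link $L\cup-L'$ bounds
disjoint annuli. All but $O(d^{2-\gamma_0})$ of them are bounded by two
split unknots, and each of the others is removed by one saddle. Hence
$\sigma(L\cup-L')=O(d^{2-\gamma_0})$, and \eqref{eT} gives
$w_1+w_2-2\lk(L,L')=O(d^{2-\gamma})$. Therefore
$w_1=w(L,c)+O(d^{2-\gamma})$. Theorem \ref{thTorus} now follows from
\eqref{eB1} below.

Lemma \ref{lMain} rests on two further lemmas. The first is topological.

\begin{lem}\label{lLevel}
Consider a link diagram in the $(x,y)$-plane on which $x$ has $n$ local
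extrema. Suppose that the link is cut at $j$ points, and that each piece is
given a \textup{level} in $\{1,\dots,q\}$. Suppose that, at each crossing
not involving a cut point, the level of the overpass is at least that of the
underpass, with equality at only $b$ crossings. Then the link has a book
diagram with $O(n+b+qj)$ arcs.
\end{lem}

The second is the heart of the paper. Its proof is postponed to Sections
\ref{sSep} and \ref{sSpread}.

\begin{lem}\label{lSep}
Let $k\ge3$. Let $B$ be a nonsingular real curve of degree $d$ in $\C P^3$,
no component of which lies on a surface of degree at most $k$. Then there
are real forms $g_0,\dots,g_3$ and $O(\log d)$ nonzero real forms $h_i$, all
of degree $k$, with the following properties.
\begin{enumerate}
\item The rational map $f=(g_1/g_0,\,g_3/g_2)$ from $\C P^3$ to
$\C P^1\times\C P^1$ is dominant. On $B$ it is an immersion having only
ordinary double points.
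\item Among the pairs $P,Q\in\wt B$ with $Q\ne\pm P$ and $f(P)=f(Q)$, all
but $O(d^2k^{-1/3})$ satisfy $h_i(P)h_i(Q)<0$ for some $i$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemmas \ref{lBook} and \ref{lLevel}}

\begin{proof}[Proof of Lemma \ref{lBook}]
For positive $a,b,a',b'$, Baader \cite[Theorem 2]{Ba} joins $T(a,b)$ to
$T(a',b')$ by at most $|ab-a'b'|+3(a+b+a'+b')$ saddles. The same holds for
the mirror images. Passing through the unknot when the signs differ, we get
\begin{equation}\label{eB1}
\begin{aligned}
\delta(T(a,b),T_t)&=O(|ab-t|+a+|b|),\\
\delta(T_t,T_{t'})&=O(|t-t'|+\sqrt{|t|}+1).
\end{aligned}
\end{equation}
Also, $a$ saddles turn $T(a,b)\sqcup T(a,b')$ into $T(a,b+b')$. Take $a$
close to $\sqrt{|t|+|t'|}+1$, and $b,b'$ close to $t/a,t'/a$. This gives
\begin{equation}\label{eB2}
\delta(T_t\sqcup T_{t'},T_{t+t'})=O(\sqrt{|t|}+\sqrt{|t'|}+1).
\end{equation}

For an oriented diagram $D$ with writhe $w$ put $\rho(D)=\delta(D,T_w)$.
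Suppose that a circle meets $D$ in $e$ points. Two adjacent ones are
oppositely oriented, and a saddle along the circle removes them. After $e/2$
such saddles the tangle inside the circle is closed up without new
crossings and split off. In particular, any two crossingless closures of a
tangle with $e$ ends differ by $O(e)$ saddles. So $\rho$ is defined for
tangles, up to $O(e)$.

Together with \eqref{eB2}, this gives the following rule. Suppose that all
crossings of a diagram lie in at most three disjoint disks, containing
tangles $X_i$ with $O(n)$ ends and with writhes $O(n^2)$. Then
\begin{equation}\label{eCut}
\rho\le\sum\rho(X_i)+O(n).
\end{equation}
The condition on writhes holds for layered tangles, since two arcs
contribute $0$ or $\pm1$ in total. We apply \eqref{eCut} to tangles of
increasing generality, each having at most $n$ arcs.

A \textit{block} is one bundle of parallel strands passing over another.
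Two adjacent, oppositely oriented strands of a bundle are removed by two
saddles, with no change in the writhe. What finally remains is a coherently
oriented $a\times b$ block, whose braid closure is $T(a,\pm b)$. By
\eqref{eB1}, a block has $\rho=O(n)$.

A \textit{shuffle} takes a row of strands, each marked upper or lower, and
moves the upper ones to the left over the lower ones. One can shuffle the
two halves of the row separately and then finish with one block. So a
shuffle has $\rho=O(n\log(n+2))$, by induction.

Finally, draw a layered tangle in a half-plane and divide its arcs into an
upper and a lower half. Planar isotopies of the two halves change neither
the tangle nor its writhe. They bring it to the form of a shuffle followed
by the two halves standing side by side. Induction gives
$\rho=O(n\log^2(n+2))$. One more application of \eqref{eCut} gives the same
bound for a book diagram.
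\end{proof}

\begin{proof}[Proof of Lemma \ref{lLevel}]
At a crossing that involves a cut point, give a short piece of the overpass
the level $q$ and a short piece of the underpass the level $1$. So we may
assume that cut points are not at crossings.

Place the pieces of level $i$ in the plane $z=2i$ and join them by vertical
segments. At each crossing of equal levels, raise a short piece of the
overpass by $1$. Do the same with a short piece starting at each extremum
of $x$. Replace each long vertical segment by a staircase with unit steps.
After a small perturbation, the link consists of $O(n+b+qj)$ disjoint
horizontal arcs and as many vertical unit segments. Each arc is the graph
of a smooth function $y(x)$ at an integer height. The segments have distinct
$x$-coordinates.

The arcs at height $i$ are integral curves of a vector field
$\partial_x+u_i(x,y)\partial_y$ with $u_i$ compactly supported. A
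diffeomorphism $(x,y)\mapsto(x,y_i(x,y))$, increasing in $y$, straightens
this field. Apply it in the slab $|z-i|\le1/3$, and use convex combinations
between the slabs. Now each arc, with the adjacent thirds of the vertical
segments, lies in a plane $y=\mathrm{const}$.

Look at the link along the $y$-axis, after moving each arc slightly within
its plane. Each strip $|z-i|\le1/2$ contains a layered tangle. Join the
lines $z=i+1/2$ alternately far to the left and far to the right, and close
up the resulting zigzag. This circle makes the picture a book diagram.
\end{proof}

\subsection{Proof of Lemma \ref{lMain}}\label{sMain}
By Lemma \ref{lLevel} with a single level, we may assume that $d$ is large.
Put $B=A\cup A'$. By a stereographic projection, regard $\wt B$ as a link in
$\R^3$. It lies on a curve of degree $O(d)$ with at most four components,
each of geometric genus $O(d+g)$. Hence the pairs consisting of a point of
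$\wt B$ and its tangent direction lie on a curve of degree $O(d+g)$.

A semialgebraic set or map has \textit{complexity} at most $K$ if it is
described by at most $K$ polynomials of degree at most $K$. In a bounded
number of variables, quantifier elimination and cylindrical decomposition
increase the complexity at most polynomially \cite{BPR}. By B\'ezout's
theorem we have:
\begin{itemize}
\item[$(*)$] an analytic $1$-manifold lying on a curve of degree $e$ can be
cut at $O(K^2e)$ points so that each piece is contained in, or disjoint
from, a given set of complexity $K$.
\end{itemize}

Let $G$ be a nonzero polynomial and $(x,y,z)$ generic coordinates. Define
the \textit{$G$-level} of a point as $2r+1$ or $2r+2$, according as $G$ is
nonzero or zero at the point. Here $r$ is the number of distinct zeros of
$G$ vertically below it. The level sets are unions of cells of a cylindrical
decomposition, so they have complexity $(\deg G)^{O(1)}$. Of two points on a
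vertical line, the upper one has the larger level, unless $G$ has no zero on
the closed segment between them. In that case the levels are equal.

We fix a parameter $p$, which will be a small power of $d$, and distinguish
two cases.

\subsubsection*{The curve $A$ lies on a surface of degree at most $p$}
Then a polynomial $G$ of degree $O(p)$ vanishes on $\wt B$. Take a
cylindrical decomposition adapted to $G$ and to a box containing the link.
By $(*)$, the link is cut by $p^{O(1)}d$ points into maximal pieces, each
lying in one cell. A piece lying over a one-dimensional cell of the plane is
monotone in $x$. Every other piece lies in a \textit{sheet}, that is, in a
graph over an open cell of the plane.

A closed piece bounds a disk in its sheet, and this disk contains only
closed pieces. So the closed pieces form a split trivial link, which we set
aside. The other pieces in a sheet are disjoint arcs ending on its boundary.
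The sheet is an open disk fibered by intervals $x=\mathrm{const}$, and the
arcs are monotone near their ends. A compactly supported isotopy of the
sheet therefore leaves $O(1)$ extrema of $x$ on each arc.

The link still lies in $\{G=0\}$, so there are no crossings of equal
$G$-levels. Lemma \ref{lLevel} gives a book diagram with
\begin{equation}\label{eCase1}
O(p^{C}d)
\end{equation}
arcs.

\subsubsection*{The curve $A$ lies on no such surface}
Let $k$ satisfy $\log^2d\le k$ and $k^C\le p$, with $C$ large. Apply Lemma
\ref{lSep} to $B$. We proceed in four steps.

\textit{Prisms.} Choose a linear function $f_3$ on $\R^3$ such that the
Jacobian of $\Phi=(f,f_3)$ is not identically zero. Take a cylindrical
decomposition of the graph of $\Phi$, listing the values of $\Phi$ as the
first coordinates. It gives $k^{O(1)}$ disjoint open sets of complexity
$k^{O(1)}$, which we call \textit{prisms}, with the following properties.
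\begin{itemize}
\item They cover a ball containing the link, except for a subset of a
surface $W$ of degree $k^{O(1)}$.
\item On a prism, each $h_i$ and each of the four coordinates of $S^3$ has
a constant nonzero sign.
\item $\Phi$ maps a prism diffeomorphically onto a set
$\{(u,v):a(u)<v<b(u)\}$, where $u$ runs over an open cell of the plane and
$a,b$ are analytic.
\end{itemize}
Let $\pi$ move each point of a prism along the fiber of $f$ to the middle
position $v=(a+b)/2$. This map has complexity $k^{O(1)}$. Its image lies in
$\{G_0=0\}$ for a nonzero polynomial $G_0$ of degree $k^{O(1)}$.

Antipodal points never share a prism. By Lemma \ref{lSep}, only
$O(d^2k^{-1/3})$ pairs of points of the link share both a prism and a fiber
of $f$.

\textit{Flattening the link.} No arc of the link lies in $W$. Indeed,
otherwise the equation of $W$, multiplied by its antipodal image, would give
a form of degree $k^{O(1)}\le p$ vanishing on $A$ or $A'$. So the link meets
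$W$ in at most $k^{O(1)}d$ points. Surround the images of these points under
$f$ by small disjoint round disks in an affine chart of
$\R P^1\times\R P^1$.

Over each disk the link consists of at most four short arcs. Replace them by
their chords. The interiors of the chords lie over the open disks, and no
double point of $f(\R B)$ lies on the boundary of a disk.

The rest of the link is a compact subset of the union of the prisms. Slide
it along the fibers of $f$, linearly in $v$, towards its image under $\pi$.
Keep it attached to the chords by the arcs of fibers that its ends trace
out. We call these arcs \textit{posts}. Until the last moment this is an
isotopy. At the last moment we get a piecewise analytic curve $\Lambda$ with
$O(d^2k^{-1/3})$ double points, at which the branches have distinct
tangents. It consists of chords, posts, and \textit{flat arcs} lying in
$\{G_0=0\}$. A diagram of $\wt B$ is obtained from a generic projection of
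$\Lambda$ by choosing an overpass at each of these double points.

\textit{Separating the posts.} Let $\nu\le k^{O(1)}d$ be the number of
disks. We may assume that they were chosen so small that a fixed generic
linear function $\lambda$ on the chart maps them to disjoint intervals.
Choose $m$ values of $\lambda$ outside these intervals, dividing the disks
into groups of at most $\nu/m+1$. Let $G$ be the product of $G_0$, the
denominator of $\lambda\circ f$, and the equations of the $m$ corresponding
level surfaces of $\lambda\circ f$.

Consider a crossing of two distinct points of $\Lambda$ with equal
$G$-levels. Neither point is on a flat arc, and the vertical segment between
them meets none of the level surfaces. So both points lie on posts or chords
over disks of one group. Posts and chords lie on curves of degree $O(k^2)$.
Hence there are at most $k^{O(1)}m(\nu/m+1)^2$ such crossings. If $m$ is a
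sufficiently large fixed power of $k$, this number is
$O(d^2/k)+k^{O(1)}d$. The degree of $G$ is then $k^{O(1)}$.

\textit{Counting.} To count the changes of level along the flat arcs, pull
the level sets back by $\pi$ and apply $(*)$ to $\wt B$. There are at most
$k^{O(1)}d$ changes. To count the extrema of $x$ on the flat arcs, apply
$(*)$ to the curve of tangent directions of $\wt B$ and to the set of
directions annihilated by $d(x\circ\pi)$. Since $x$ is constant on no arc of
$\Lambda$, there are at most $k^{O(1)}(d+g)$ extrema. Each post or chord
contributes $k^{O(1)}$ to both counts. Lemma \ref{lLevel} now gives a book
diagram with
\begin{equation}\label{eCase2}
O\bigl(d^2k^{-1/3}+k^C(d+g)\bigr)
\end{equation}
arcs.

\subsubsection*{The choice of parameters}
Let $C\ge2$ serve in all the estimates above. Put
$p=\lfloor d^{1/(2C)}\rfloor$ and $k=\lfloor p^{1/(2C)}\rfloor$. Then
\eqref{eCase1} is $O(d^{3/2})$. In the second case we use Halphen's bound
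\cite{GP}: a nonsingular irreducible curve of degree $d>r(r-1)$ lying on no
surface of degree less than $r$ has $g\le1+\frac d2(\frac dr+r-4)$. With
$r=p+1$ it gives $g=O(d^2/p)$. So \eqref{eCase2} is
$O(d^2k^{-1/3}+d^2p^{-1/2})$. This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lSep}}\label{sSep}
Let $\varphi=(\varphi_1,\dots,\varphi_N)$ be a basis of the space of real
forms of degree $k$. It embeds $B$ into $\C P^{N-1}$. Normalize $dd^c$ so
that $dd^c\log|z|^2$ is the unit mass at $0$, and put
$$
\omega=dd^c\log|\varphi|^2,\qquad
\kappa(P,Q)=\frac{|\langle\varphi(P),\varphi(Q)\rangle|^2}
{|\varphi(P)|^2\,|\varphi(Q)|^2}.
$$
Thus $\omega$ is an area form on $B$ of total mass $kd$, and $\kappa$ is the
squared cosine of the angle between two points. The next lemma is proved in
Section \ref{sSpread}.

\begin{lem}\label{lSpread}
Under the hypotheses of Lemma \ref{lSep}, the basis can be chosen so that
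$$
\iint_{B\times B}\kappa(P,Q)\,\omega(P)\,\omega(Q)=O(d^2k^{-1/3}).
$$
\end{lem}

Fix such a basis. On $B\times B$, let $\Omega$ be the sum of the two
pull-backs of $\omega$. The bivector $\varphi(P)\wedge\varphi(Q)$ vanishes
exactly on the diagonal $\Delta$, and only to the first order. Dividing it
by a local equation of $\Delta$, we get a nowhere vanishing decomposable
bivector $\Gamma$, defined up to a holomorphic factor. The form
$S=dd^c\log|\Gamma|^2$ is smooth, closed and semipositive, and
\begin{equation}\label{ePL}
S+[\Delta]=\Omega+dd^c\log(1-\kappa).
\end{equation}

Fix smooth functions $\chi_0,\dots,\chi_4$ of $\kappa$ with values in
$[0,1]$, such that $\chi_0=1$ for $\kappa\ge3/4$, $\chi_4=0$ for
$\kappa\le1/4$, and $\chi_{i+1}=1$ on the support of $\chi_i$. The first two
derivatives of $\kappa$ in the Fubini--Study metric are bounded
independently of $N$. So $\pm dd^c\chi_i\le C\chi_{i+1}\Omega$. Moreover,
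$\log(1-\kappa)$ is bounded on the support of $dd^c\chi_i$.

Let $\Theta$ be a smooth closed semipositive $(1,1)$-form. Multiply
\eqref{ePL} by $\chi_i\Theta$, integrate by parts, and discard the
nonnegative integral over $\Delta$. We obtain
\begin{equation}\label{eLJ}
\int\chi_i\,(S+\Omega)\wedge\Theta\le C\int\chi_{i+1}\,\Omega\wedge\Theta.
\end{equation}

Let $g_0,\dots,g_3$ be independent linear combinations of the $\varphi_i$
with standard real Gaussian coefficients. Forms of degree $k\ge3$ separate
subschemes of length four. So property (1) holds almost surely, by general
position.

The expressions $\xi=(g_0\wedge g_1)(\Gamma)$ and
$\xi'=(g_2\wedge g_3)(\Gamma)$ are independent random sections of a line
bundle with curvature $S$ and norm $\|\xi\|=|\xi|/|\Gamma|$. Almost surely
they have finitely many common zeros. These include all pairs $P\ne Q$ with
$f(P)=f(Q)$.

For a complex unit vector $e$ and a real Gaussian linear form $l$, we have
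$\E\bigl|\log|l(e)|\bigr|\le C$, because the real or the imaginary part of
$e$ has length at least $1/\sqrt2$. Writing $\Gamma/|\Gamma|$ as the product
of two orthonormal vectors and using this first for $g_1$ and then for
$g_0$, we get $\E\bigl|\log\|\xi\|\bigr|\le C$ at every point. The same
holds for $\xi'$.

Apply the Poincar\'e--Lelong formula to $\xi'$ on the curve $\dv\xi$, and
then to $\xi$ on $B\times B$. This gives
\begin{align*}
\E\sum_{\xi=\xi'=0}\chi_0
&=\E\int_{\dv\xi}\bigl(\chi_0S+\log\|\xi'\|^2\,dd^c\chi_0\bigr)
\le C\,\E\int_{\dv\xi}\chi_1(S+\Omega)\\
&=C\,\E\int\bigl(\chi_1S+\log\|\xi\|^2\,dd^c\chi_1\bigr)\wedge(S+\Omega)
\le C\int\chi_2\,(S+\Omega)^2.
\end{align*}
Use \eqref{eLJ} with $\Theta=S+\Omega$ and then with $\Theta=\Omega$. The
last integral is at most $C\int\chi_4\Omega^2\le4C\int\kappa\,\Omega^2$,
which is $O(d^2k^{-1/3})$ by Lemma \ref{lSpread}. So we can fix $f$ having
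$O(d^2k^{-1/3})$ double pairs with $\kappa\ge3/4$.

For each of the other double pairs $P,Q\in\wt B$, the real vectors
$\varphi(P)$ and $\varphi(Q)$ make an angle of at least $\pi/6$. A Gaussian
form has opposite signs on them with probability at least $1/6$. There are
$O(k^2d^2)$ such pairs, and $k<d$ because $B$ lies on a cone of degree $d$.
Hence $O(\log d)$ forms $h_i$ separate them all.\qed

\subsection{Proof of Lemma \ref{lSpread}}\label{sSpread}

\subsubsection*{Base points}
Let $V$ be a subspace of codimension $j$ in the space of real forms of
degree $k$. Let $\beta(V)$ be the degree of its base divisor on $B$, and put
$\beta(0)=kd$. We claim that
\begin{equation}\label{eBase}
\beta(V)\le b(j):=2d\min(jk^{-2/3},\,j^{1/3}).
\end{equation}
For $V=0$ this follows from $N\ge k^3/6$. Otherwise the base divisor is a
finite subscheme of $\C P^3$ imposing at most $j$ conditions on forms of
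degree $k$.

A subscheme of length at most $k+1$ imposes independent conditions. So for
$j\le k$ we have $\beta(V)\le j\le b(j)$. For $j>k$, let $m$ be the least
degree in which the space of forms has dimension greater than $j$. Then
$m\le k$ and $m^3\le6j$. The base scheme imposes at most $j$ conditions in
degree $m$ as well, so it lies on a surface of degree $m$. This surface
contains no component of $B$. Hence $\beta(V)\le md\le b(j)$.

\subsubsection*{The energy}
Bases, taken up to orthogonal transformations, form the symmetric space
$GL_N(\R)/O(N)$. Fix a base point in it, with potential
$\psi_0=\log|\varphi|^2$ and area form $\omega_0$. For another basis, with
potential $\psi$ and area form $\omega$, put
$$
\mathcal E=\frac12\int_B(\psi-\psi_0)(\omega+\omega_0).
$$
The variation of $\mathcal E$ is $\int\dot\psi\,\omega$. So $\mathcal E$
increases with $\psi$, and its gradient is the matrix
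$\mu=\int_B\varphi\varphi^*|\varphi|^{-2}\,\omega$. This matrix is real
symmetric, because $B$ is real. Therefore
$$
|\nabla\mathcal E|^2=\operatorname{tr}\mu^2=\iint\kappa\,\omega\,\omega .
$$

After an orthogonal change of basis, a geodesic from the base point has the
form
$$
\psi_t=\log\sum e^{-tr_i}|\varphi_i|^2,\qquad r_1\ge\dots\ge r_N,
$$
and its speed is $|r|=(\sum r_i^2)^{1/2}$. The function $\mathcal E$ is
convex along geodesics; see \cite{Z,Do}.

\subsubsection*{The slope at infinity}
We show that along every such geodesic
\begin{equation}\label{eSlope}
\liminf_{t\to\infty}\mathcal E(t)/t\ge-M|r|,\qquad M=Cdk^{-1/6}.
\end{equation}
By monotonicity we may replace the negative $r_i$ by zeros. Let $V_\tau$ be
spanned by the $\varphi_i$ with $r_i\le\tau$.

First let $r_N=0$. Put $u=\psi_t-\psi_0$ and $\omega_t=dd^c\psi_t$. Then
$-tr_1\le u\le0$, and $u/t\to0$ away from finitely many points. Fix
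$\tau>0$ and put
$$
R=t\tau/2,\qquad
F=\psi_0-\log\sum_{r_i\le\tau/2}|\varphi_i|^2\ge0,\qquad
v=\min(F/R,1).
$$
We have $-u\le R+F$, so $v=1$ wherever $u<-t\tau$.

Write $R\,dd^cv=\omega_0-\omega^R$. Here
$\omega^R=dd^c\max(\psi_0-F,\psi_0-R)$ is a positive measure of mass $kd$.
On $\{F>R\}$ it equals $\omega_0$. On $\{F<R\}$ it equals a fixed smooth
measure on $B$ of total mass $kd-\beta(V_{\tau/2})$. So its mass on
$\{F=R\}$ is at most $\beta(V_{\tau/2})+o(1)$ as $t\to\infty$. Since
$\omega_t=\omega_0+dd^cu$,
$$
\omega_t\{u<-t\tau\}\le\int v\,\omega_t
\le\int v\,\omega_0+\int_{F\le R}\frac{-u}{R}\,\omega^R .
$$
On $\{F\le R\}$ we have $-u/R\le2$. By dominated convergence, the first
integral on the right tends to zero, and so does the part of the second over
$\{F<R\}$. Thus the upper limit of $\omega_t\{u<-t\tau\}$ is at most
$2\beta(V_{\tau/2})$.

Now $\int u\,\omega_0=o(t)$ and
$-\int u\,\omega_t=t\int_0^{r_1}\omega_t\{u<-t\tau\}\,d\tau$. Hence
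$$
\liminf\mathcal E(t)/t\ge-2\int_0^\infty\beta(V_\tau)\,d\tau .
$$
Adding a constant $r_0>0$ to all the $r_i$ lowers the left side by $kdr_0$
and the right side by $2kdr_0$. So the inequality holds for $r_N>0$ as well.
By \eqref{eBase} and the Cauchy--Schwarz inequality,
$$
\int_0^\infty\beta(V_\tau)\,d\tau\le\sum_ir_i\bigl(b(i)-b(i-1)\bigr)
\le Cd\,|r|\Bigl(k\cdot k^{-4/3}+\sum_{i\ge k}i^{-4/3}\Bigr)^{1/2}.
$$
This proves \eqref{eSlope}.

\subsubsection*{The choice of the basis}
Let $\varrho$ be the distance from the base point. The set
$\{\mathcal E+2M\varrho\le0\}$ is bounded. Indeed, by convexity it is
star-shaped about the base point. If it were unbounded it would contain a
geodesic ray, contrary to \eqref{eSlope}. So $\mathcal E+2M\varrho$ attains
its minimum. At the minimum $|\nabla\mathcal E|\le2M$, as required.\qed

\medskip
This completes the proof of Theorems \ref{thTorus} and \ref{thArc}.

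\subsection{A Petrovskii inequality for solitary points}\label{sPet}
Let us prove the first assertion of Theorem \ref{thSol}. Choose generic real
affine coordinates $x,y,z$ in which the projection from $c$ is vertical. Let
$H$ be the divisor of $A$ at infinity. Let $\Sigma\subset A\times A$ be the
set of pairs of distinct points with the same projection. It has
$(d-1)(d-2)-2g$ elements, and we may assume that it is not empty.

Put $\xi=x(P)-x(Q)$, and define $\eta$ and $\zeta$ in the same way from $y$
and $z$. Write
$$
\dv\xi=\Delta+D_x-H\times A-A\times H,
$$
and define $D_y$ and $D_z$ similarly. The effective divisors $D_x$ and $D_y$
meet transversally, in $\Sigma$ and in the pairs of distinct points at
infinity. The latter pairs lie on $D_z$.

\subsubsection*{A Hermitian form}
Let $\vartheta$ be a real meromorphic $1$-form on $A$ whose divisor $K$
avoids the preimages of the double points. For a function $u$ on $\Sigma$
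put $u^*(P,Q)=\overline{u(\bar Q,\bar P)}$. Define
$$
h(u,v)=\sum_{\Sigma}\epsilon\,uv^*,\qquad
\epsilon=\frac{\zeta\,\vartheta(P)\wedge\vartheta(Q)}{d\xi\wedge d\eta}
=\frac{z(P)-z(Q)}{x'(Q)y'(P)-x'(P)y'(Q)},
$$
where $x'=dx/\vartheta$ and $y'=dy/\vartheta$. The weight $\epsilon$ is
nonzero, and $\epsilon^*=\epsilon$. So $h$ is a nondegenerate Hermitian
form. Its signature is the sum of the signs of $\epsilon$ over the pairs
$(P,\bar P)$. At such a pair
\begin{equation}\label{eSign}
\epsilon=\im z\big/\im(\overline{x'}y').
\end{equation}
The sign of the numerator tells which half of the vertical line contains
$P$. The sign of the denominator gives the intersection number of the
projected branch with the real plane. Their product is the local writhe of
\cite{V}, up to a universal sign. Each solitary point gives two pairs, so
the signature of $h$ is $\pm2s_c(A)$.

\subsubsection*{An isotropic subspace}
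Let $M_1$ be a generic divisor of degree $g-1+\lfloor d/2\rfloor$, and let
$M_2$ be the conjugate of $K+H-M_1$. Both are nonspecial. By Serre duality,
$H^0(M_i-H)=0$. Let $U$ be the kernel of the multiplication map
$$
H^0(M_1)\otimes H^0(M_2)\to H^0(M_1+M_2),
$$
and let $r$ be its rank. Then $\dim U=\lfloor d^2/4\rfloor-r$. The elements
of $U$ are the sections of $M_1\boxtimes M_2$ vanishing on $\Delta$. We
regard them as meromorphic functions on $A\times A$.

For $u,v\in U$, the divisor of the $2$-form
$uv^*\zeta\,\vartheta(P)\wedge\vartheta(Q)/(\xi\eta)$ is at least
$D_z-D_x-D_y$. Its residues at the pairs at infinity vanish. The global
residue theorem \cite[Ch.~5]{GH} therefore gives $h(u,v)=0$. So the
restriction of $U$ to $\Sigma$ is isotropic.

It remains to estimate the kernel of this restriction. On $D_x$ the divisor
of $\eta$ is $\Sigma+\Delta|_{D_x}-(H\times A)|_{D_x}$. If $u\in U$ vanishes
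on $\Sigma$, then $u/\eta$ is a section over $D_x$ of
$\mathcal F=(M_1-H)\boxtimes M_2$. This section determines $u$, because
$(M_1-H)\boxtimes(M_2-H)$ has no sections on $A\times A$. Neither has
$\mathcal F$. So the kernel embeds into $H^1(A\times A,\mathcal F(-D_x))$.

By Serre duality this space is dual to $H^1$ of
$((\bar M_2+H)\boxtimes\bar M_1)(-\Delta)$. Since $\bar M_2+H$ and
$\bar M_1$ are nonspecial, the latter is the cokernel of
$$
H^0(\bar M_2+H)\otimes H^0(\bar M_1)\to H^0(\bar M_1+\bar M_2+H).
$$
The target has dimension $g-1+2d$, and the rank is at least $r$. Hence $h$
has an isotropic subspace of dimension at least
$\lfloor d^2/4\rfloor-(g-1+2d)$. It follows that
$$
2|s_c(A)|\le(d-1)(d-2)-2g-2\lfloor d^2/4\rfloor+2(g-1+2d)
\le(d+1)^2/2.\qquad\qed
$$

\subsection{Unknots with large encomplexed writhe}\label{sEx}
Put $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$. Consider the rational
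curves $A_\varepsilon$ of degree $d$ given by
$$
\mathbf r(t)=(x,y,z),\qquad x=t^a,\quad
y=\Bigl(\frac{1+t}{1-t}\Bigr)^b,\quad
z=xy\Bigl(1+\frac\varepsilon t\Bigr).
$$
For $\varepsilon=0$ this is a birational immersion onto a curve of bidegree
$(a,b)$ on the hyperboloid $z=xy$. Its arithmetic genus is $(a-1)(b-1)$.

The map $t\mapsto(\arg t,\arg\frac{1+t}{1-t})$ is a bijection of the upper
half-plane onto $(0,\pi)^2$. So there are exactly $(a-1)(b-1)$ points $t_j$
in the upper half-plane at which $x$ and $y$ are real. By the genus formula,
the pairs $\{t_j,\bar t_j\}$ give ordinary solitary nodes of $A_0$, and there
are no other singularities.

Thus the real branch of $A_0$ is an embedded circle in the hyperboloid. Both
$x$ and $y$ have degree $0$ or $\pm1$ on it, so it is isotopic in $\R P^3$ to
a line or a circle. For small $\varepsilon\ne0$ the nodes are resolved,
since $z(t_j)\ne z(\bar t_j)$. Then $A_\varepsilon$ is a nonsingular curve
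whose real part has the same isotopy type.

By \eqref{eSign}, the local writhe of a solitary double point with parameter
$t$ is, up to a universal sign, the sign of
$$
\Psi=\det\bigl(\mathbf r',\,\overline{\mathbf r'},\,
\mathbf r-\overline{\mathbf r}\bigr).
$$
This sign is invariant under orientation preserving real projective
transformations, so the description is valid for any center of projection.

Fix a center that is generic for $A_0$. Near the image of the $j$th node,
the projection of $A_\varepsilon$ has a solitary double point with parameter
$t_j+O(\varepsilon)$. Here and in the next formula the constants may depend
on $d$ and on the center. At $(t,\varepsilon)=(t_j,0)$, the function $\Psi$
and its derivatives in $t$ and $\bar t$ vanish. So at the solitary point
$$
\Psi=\varepsilon\,\frac{8ab\,x(t_j)^2y(t_j)^2}{|t_j|^2}\,
\im\frac1{t_j}\,\im\frac{t_j}{1-t_j^2}+O(\varepsilon^2).
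$$
The first imaginary part is negative and the second is positive, for every
$j$. Hence these local writhes are all equal, and they change sign with
$\varepsilon$. The other double points keep their signs. Therefore
$$
|\C w(A_\varepsilon)-\C w(A_{-\varepsilon})|=2(a-1)(b-1)
=2\lfloor(d-2)^2/4\rfloor,
$$
and one of the two knots is as required in Theorem \ref{thSol}. The same
equality holds for $s_c$, so the bound of Section \ref{sPet} is sharp up to
$O(d)$.\qed

\section{Generalizations}\label{s3}

\subsection{Links in the sphere and in affine space}
Let a nonsingular irreducible real curve of degree $d$ lie in the quadric
$S^3$. Projection from a generic point inside the sphere embeds it into
projective $3$-space as a curve $A$ of degree $d$. A M\"obius transformation
takes this point to the center, and the link becomes a sublink of $\wt A$. A
link $\R A$ contained in $\R^3$ is also isotopic to a sublink of $\wt A$. So
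Theorems \ref{thTorus} and \ref{thArc} apply to both kinds of links
directly, without passing to a double cover.

An alternating knot with crossing number $N$ has arc index at least $N+2$
\cite{MB}. Therefore an alternating algebraic knot of degree $d$ in $S^3$ or
$\R^3$ has only $O(d^{2-\gamma})$ crossings in a minimal diagram. Also, at
most $(n!)^2$ knots have an arc presentation with $n$ arcs. So only
$\exp o(d^2)$ knot types occur in degree $d$, all genera taken together.

\subsection{Other invariants}
Theorem \ref{thTorus} computes any invariant that is Lipschitz with respect
to $\delta$ and is known for torus knots. Let $L\subset\wt A$ and
$w=w(L,c)$. The formula for the Levine--Tristram signatures of torus knots
(see \cite{GG2}) gives, for $0<\theta<1$,
$$
\sigma_{\exp(2\pi i\theta)}(L)=-2\theta(1-\theta)\,w+O(d^{2-\gamma}).
$$
If $L$ is a knot, it is joined to $T_w$ by a connected cobordism of genus
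$O(d^{2-\gamma})$. Hence the Ozsv\'ath--Szab\'o invariant \cite{OS} is
$\tau(L)=w/2+O(d^{2-\gamma})$.

\subsection{What remains open}
The constant $1/4$ is optimal, but we make no such claim for the exponent.
The value of $\gamma$ given by the proof is very small, because of the
cylindrical decompositions. The bound of \cite{AS} for lines suggests that
every $\gamma<1/2$ may work. We have not proved this.

We also do not know the exact limit set of the pairs $(w_c,s_c)/d^2$. It
lies in the region $|s|\le1/4$, $|w|+|s|\le1/2$. It contains the points
$(\pm1/2,0)$, by \cite{MO2}, and the points $(0,\pm1/4)$, by Corollary
\ref{cor1} and Section \ref{sEx}.

\end{document}
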